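\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defprop}[equation]{Definition/Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\A{\mathbb A}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\g{\mathfrak g}\def\p{\mathfrak p}
\def\GL{{\rm GL}}\def\SO{{\rm SO}}\def\Orth{{\rm O}}
\def\Sh{\mathcal S}\def\G{\mathcal G}\def\T{\mathcal T}\def\M{\mathcal M}
\def\w{{\sf w}}\def\ii{{\rm i}}

\title[Critical values for $\GL_{2n}$: a short proof]{A short proof of the algebraicity of critical $L$-values\\ for representations of $\GL_{2n}$ with a Shalika model}
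\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grobner and Raghuram on the critical values of $L(s,\Pi\otimes\chi)$, where $\Pi$ is a cohomological cuspidal representation of $\GL_{2n}$ over a totally real field which has a Shalika model. The archimedean non-vanishing theorem of B.~Sun, on which their result rests, is proved here and not quoted. We reduce it to Hecke's integral for $\GL_2(\R)$ by Bruhat's estimate and Frobenius reciprocity. The argument needs no cohomological induction, no test vector in the minimal $K$-type and no general multiplicity one theorem for real groups. It also shows how the archimedean period depends on the critical point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Pi$ be a cohomological cuspidal automorphic representation of $\GL_{2n}$ over a totally real field $F$, and suppose that $\Pi$ has an $(\eta,\psi)$-Shalika model. Building on work of Ash--Ginzburg \cite{AG}, Grobner and Raghuram attached periods $\omega^\epsilon(\Pi_f)$ and $\omega(\Pi_\infty,m)$ to $\Pi$. Their main theorem \cite[Thm.\ 7.1.2]{GR} says that
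$$
\frac{L(\tfrac12+m,\Pi_f\otimes\chi_f)}{\omega^{(-1)^{n+m-1}\epsilon_\chi}(\Pi_f)\,\G(\chi_f)^n\,\omega(\Pi_\infty,m)}
$$
is equivariant under $\Aut(\C)$, for every critical point $\frac12+m$ and every Hecke character $\chi$ of finite order. The aim of this article is a simpler proof of this statement in the same generality; see Thm.\ \ref{thm:main}.

The global mechanism is the usual one. By Friedberg--Jacquet \cite{FJ}, the $L$-value is an integral over $H=\GL_n\times\GL_n$, and this integral is the value of a cohomology class on a cycle. The resulting identity contains an archimedean factor $c(\Pi_\infty,m)$, whose inverse is to be $\omega(\Pi_\infty,m)$. The real difficulty is to show that this factor is not zero. In \cite{GR} this is taken from Sun \cite{Sun}.

We prove it in Sect.\ \ref{sect:real}, by two observations. A real component of $\Pi$ is induced from discrete series representations $D_1,\dots,D_n$ of $\GL_2(\R)$, and each $D_j$ is a quotient of {\it two} principal series, which differ by the sign character. The first observation is that if the $D_j$ are arranged by increasing weight and the signs are well chosen, then only one term survives in Bruhat's estimate for the $H$-equivariant functionals on the resulting principal series of $\GL_{2n}(\R)$. This can be seen on the diagonal torus alone. The Friedberg--Jacquet integral is therefore a non-zero multiple of an average, over $\Orth(n)\times\Orth(n)$, of a product of $n$ Hecke integrals. The second observation is that this average can be evaluated directly on a cocycle, if the cocycle is written down by Frobenius reciprocity. The integrand is then constant, and its value is a product of Gamma values and of minors of one explicit matrix.

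The finite places are treated in Sect.\ \ref{sect:rational} by a single change of variables, valid for all vectors, all $m$ and all $\chi$. It produces the Gau\ss\ sum, and it also yields the existence of the periods. Thus the new vectors, the special test vector and the period relation \cite[Thm.\ 5.2.1]{GR} of the original proof are not needed. The theorem then follows at once from the main identity of Sect.\ \ref{sect:identity}.

\smallskip

Let us compare this with earlier work. Sun \cite{Sun} constructs a functional by cohomological induction, shows that it is non-zero on the minimal $K$-type, extends it by automatic continuity, and passes to cohomology in a further step. The average of Hecke integrals which we use is due to Chen--Jiang--Lin--Tian \cite{CJLT}, whose paper is the closest to ours. They construct a test vector for it in the minimal $K$-type by classical invariant theory, and they compare it with the Friedberg--Jacquet integral through the uniqueness theorem of Chen--Sun \cite[Thm.\ B]{CS}. Jiang--Sun--Tian \cite{JST} go on from such test vectors to the non-vanishing in cohomology, and determine the dependence on $m$; see also Januszewski \cite{Jan1} and Jiang--Liu--Sun--Tian \cite{JLST}. The papers \cite{JST,JLST} also cover fields with complex places, which we do not. Recently Januszewski \cite[Thm.\ 8.51]{Jan2} obtained the statement on the minimal $K$-type from the Hodge filtration and localization on the flag variety. Our first observation replaces the general uniqueness theorems. The second replaces both the study of the minimal $K$-type and the passage from there to cohomology.

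Some further ideas are borrowed. Bounding periods on a principal series which covers the given representation is a familiar device; see Pattanayak--Wu--Zhang \cite{PWZ} for $\GL_n(\C)/\GL_n(\R)$. Product formulas for equivariant vectors, as in Lem.\ \ref{lem:branch}, occur in \cite{CJLT} and \cite{BDGJW}. Treating all vectors and twists together at the finite places follows \cite{JST}.

We use no result of \cite{GR}. We quote the standard facts on cuspidal cohomology and on the Friedberg--Jacquet integrals listed in Sect.\ \ref{sect:notation}, as well as Bruhat's estimate. One step has not been simplified. In order that the periods of ${}^\sigma\Pi$ be defined at all, ${}^\sigma\Pi$ must have a Shalika model, and for this we reproduce the short argument of W.~T.~Gan, which relies on descent to ${\rm GSpin}_{2n}$; see Prop.\ \ref{prop:gan}. The algebraicity assertion, Thm.\ \ref{thm:main}(2), does not depend on that step.

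\section{Notation, conventions and quoted results}\label{sect:notation}

\subsection{}\label{sect:groups}
Let $d=[F:\Q]$, let $\A$ be the ad\`eles of $F$, and fix an ordering of the set $S_\infty$ of real places. Put $G=\GL_{2n}$, with center $Z$. The subgroup $H=\{\diag(h_1,h_2)\}\cong\GL_n\times\GL_n$ is the centralizer of $J=\diag(1_n,-1_n)$. Let $K_\infty=\prod_{v\in S_\infty}\Orth(2n)\R^\times$. Characters of $K_\infty/K_\infty^\circ$ are written as $\epsilon=(\epsilon_v)\in\{\pm1\}^d$.

Let $\p$ be the quotient of $\mathfrak{gl}_{2n}(\C)$ by $\mathfrak{so}_{2n}(\C)+\C$, and let $\p_H$ be the image in $\p$ of the Lie algebra of $H(\C)$. Then $q_1:=\dim\p_H=n^2+n-1$. We put $q_0=dq_1$ and fix a real generator $Y$ of $\bigwedge^{q_1}\p_H$.

Representations of real groups are smooth Fr\'echet representations of moderate growth, functionals on them are continuous, and induction is normalized. For a Lie group $R$ we put $\delta_R=|\det{\rm Ad}_R|$.

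\subsection{}\label{sect:local}
Let $\mu=(\mu_1\geq\dots\geq\mu_{2n})\in\Z^{2n}$ satisfy $\mu_i+\mu_{2n+1-i}=\w$ for all $i$. We realize the irreducible algebraic representation $E_\mu$ of highest weight $\mu$ by right translation on the regular functions $f$ on $G(\C)$ such that $f(bg)=\mu(b)f(g)$ for all lower triangular $b$. This gives it a $\Q$-structure. Put
$$k_j=\mu_{n+1-j}-\mu_{n+j}+2j\qquad(1\leq j\leq n),$$
so that $2\leq k_1<\dots<k_n$ and all $k_j$ have the parity of $\w$. Let $D_j$ be the essentially discrete series representation of $\GL_2(\R)$ with central character $t\mapsto t^\w$ and $\SO(2)$-weights $\pm k_j,\pm(k_j+2),\dots$.

Write $e_1,\dots,e_n,e'_1,\dots,e'_n$ for the standard basis of $\R^{2n}$. Let $B\subset G(\R)$ be the stabilizer of the flag defined by the {\it interlaced} basis
$$(b_1,\dots,b_{2n})=(e_1,e'_1,\dots,e_n,e'_n),$$
and let $P\supset B$ be the parabolic subgroup with Levi factor $\prod_j\GL(\R e_j+\R e_j')$. The representation
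$$\pi_\mu=\Ind_P^{G(\R)}[D_1\widehat\otimes\cdots\widehat\otimes D_n]$$
is irreducible and isomorphic to $\pi_\mu\otimes\sgn$. The relative Lie algebra cohomology of $\pi_\mu\otimes E_\mu^{\sf v}$ with respect to $\SO(2n)\R_+$ vanishes above degree $q_1$. In degree $q_1$ it is the full space of cochains
\begin{equation}\label{eq:cochains}
\Hom_{\SO(2n)}\Big(\bigwedge\nolimits^{q_1}\p\otimes E_\mu,\ \pi_\mu\Big),
\end{equation}
and each of the two characters of $\Orth(2n)/\SO(2n)$ occurs there exactly once. See \cite[II.3.1]{BW}, \cite[Lem.\ 3.14]{Cl} and \cite[3.1.2]{Mah}. Finally,
\begin{equation}\label{eq:gamma}
L(\tfrac12+s,\pi_\mu)=\prod_{j=1}^n2(2\pi)^{-s-a_j}\Gamma(s+a_j),\qquad a_j=\tfrac12(k_j+\w)=\mu_{n+1-j}+j.
\end{equation}
This formula and its analogue for the dual show that, for $m\in\Z$, the point $\frac12+m$ is critical exactly when
\begin{equation}\label{eq:crit}
-\mu_n\leq m\leq-\mu_{n+1}.
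\end{equation}

\subsection{}\label{sect:clozel}
Let $\Pi$ be a cuspidal automorphic representation of $G(\A)$, cohomological with respect to $E^{\sf v}_\mu$, where now $\mu=(\mu_v)_{v\in S_\infty}$ and $E_\mu=\bigotimes_vE_{\mu_v}$. Then every $\mu_v$ is as in Sect.\ \ref{sect:local}, with a common $\w$, and $\Pi_v\cong\pi_{\mu_v}$; cf.\ \cite[Lem.\ 4.9, Lem.\ 3.14]{Cl}. For $\sigma\in\Aut(\C)$ there is a cuspidal representation ${}^\sigma\Pi$, of weight ${}^\sigma\!\mu=(\mu_{\sigma^{-1}v})_v$, whose finite part is $\sigma$-linearly isomorphic to $\Pi_f$. It equals $\Pi$ if and only if $\sigma$ fixes a certain number field $\Q(\Pi)$; cf.\ \cite[Thm.\ 3.13]{Cl}.

The $G(F)$-module $E_\mu^{\sf v}$ defines a sheaf $\mathcal E^{\sf v}_\mu$ on $S^G_{K_f}=G(F)\backslash G(\A)/K_\infty^\circ K_f$. Applying $\sigma$ to coordinates and moving the factor at $v$ to $\sigma v$ gives a $G(F)$-equivariant $\sigma$-linear bijection $E_\mu\to E_{{}^\sigma\!\mu}$, and similarly for the duals. We write $\sigma$ also for the induced map on $\varinjlim_{K_f}H_c^{q_0}(S^G_{K_f},\mathcal E_\mu^{\sf v})$. It commutes with $G(\A_f)$ and with $K_\infty/K_\infty^\circ$.

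Cohomology with compact supports may be computed by rapidly decreasing forms, and in this way it contains
$$H(\Pi)^\epsilon:=H^{q_0}(\g_\infty,K^\circ_\infty,\Pi\otimes E_\mu^{\sf v})[\epsilon]\cong\Pi_f;$$
cf.\ \cite[Sect.\ 5]{Bor}. One has $\sigma H(\Pi)^\epsilon=H({}^\sigma\Pi)^\epsilon$, and $H(\Pi)^\epsilon$ is spanned by vectors fixed under $\Aut(\C/\Q(\Pi))$. See \cite[Sect.\ 3.5]{Cl}; that $\Pi_f$ occurs nowhere else in the cohomology follows from \cite{FS} and \cite{JS1}.

\subsection{}\label{sect:gauss}
Let $\psi$ be Tate's character of $F\backslash\A$, so $\psi_v(x)=e^{-2\pi\ii x}$ for real $v$. Define $t_\sigma\in\widehat\Z^\times\subset\A_f^\times$ by $\sigma(\psi(x))=\psi(t_\sigma x)$ for $x\in\A_f$. For a Hecke character $\chi$ of finite order, put ${}^\sigma\!\chi=\sigma\circ\chi$ and $\epsilon_\chi=(\chi_v(-1))_{v\in S_\infty}$, and let $\Q(\chi)$ be its field of values. Its Gau\ss\ sum is the non-zero number
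$$\G(\chi_f)=\prod_{v\notin S_\infty}\int_{\mathcal O_v^\times}\chi_v(u)^{-1}\psi_v(y_vu)\,du.$$
Here $\mathcal O_v^\times$ has volume one, and $y_v^{-1}$ generates the product of the conductor of $\chi_v$ and the different. We use the same $y_v$ for all conjugates of $\chi$. The substitution $u\mapsto t_\sigma^{-1}u$ gives
\begin{equation}\label{eq:gauss}
\sigma(\G(\chi_f))=\sigma(\chi(t_\sigma))\,\G({}^\sigma\!\chi_f).
\end{equation}

\subsection{}\label{sect:FJ}
Let $\eta$ be a Hecke character such that $\eta^n$ is the central character of $\Pi$. The Shalika subgroup $\Sh$ consists of the matrices $s=\diag(h,h)\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$, and carries the character $(\eta\otimes\psi)(s)=\eta(\det h)\psi(\tr X)$. One says that $\Pi$ has an {\it $(\eta,\psi)$-Shalika model} if the functions
$$\xi_\varphi(g)=\int_{Z(\A)\Sh(F)\backslash\Sh(\A)}\varphi(sg)(\eta\otimes\psi)(s)^{-1}ds,\qquad\varphi\in\Pi,$$
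are not all zero. A {\it Shalika functional} on $\Pi_v$ is an element $\ell$ of $\Hom_{\Sh(F_v)}(\Pi_v,\eta_v\otimes\psi_v)$. For finite $v$ this space has dimension at most one; see \cite{JR} and \cite[Thm.\ A]{CS}. A non-zero $\ell$ realizes $\Pi_v$ on the space $\Sh(\Pi_v)$ of functions $g\mapsto\ell(gu)$, $u\in\Pi_v$. For $\xi$ in this space put
$$\zeta_v(s,\xi,\chi_v)=\int_{\GL_n(F_v)}\xi(\diag(g,1))\,\chi_v(\det g)|\det g|^{s-1/2}dg,\qquad
\zeta_v^\circ=\frac{\zeta_v}{L(s,\Pi_v\otimes\chi_v)}.$$
The global integral $\zeta(s,\xi_\varphi,\chi)$ is defined in the same way. Let
$$\nu_s(h)=(\chi|\cdot|^{s-1/2})(\det h_1/\det h_2)\;\eta(\det h_2)^{-1},\qquad h\in H(\A).$$
A change of variables shows that $\zeta_v(s,\cdot,\chi_v)$ transforms under $H(F_v)$ by $\nu_s^{-1}$.

\begin{prop}[Friedberg--Jacquet]\label{prop:FJ}
\
\begin{enumerate}
\item The integral $\zeta_v$ converges for $\Re(s)\gg0$, and $\zeta^\circ_v$ extends to an entire function. For every $s$, the functional $\zeta_v^\circ(s,\cdot,\chi_v)$ is non-zero, and it is continuous if $v$ is real.
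\item If $v$ is finite, with residue field of order $q_v$, then $\zeta^\circ_v\in\C[q_v^{s},q_v^{-s}]$. If all data are unramified, then there is a spherical $\xi$ with $\xi(1)=1$, and for it $\zeta_v^\circ=1$.
\item If $\Pi$ has an $(\eta,\psi)$-Shalika model, then $\int_{Z(\A)H(F)\backslash H(\A)}\varphi(h)\nu_s(h)\,dh$ converges for all $s$ to an entire function, which equals $\zeta(s,\xi_\varphi,\chi)$ for $\Re(s)\gg0$.
\end{enumerate}
\end{prop}

See \cite[Prop.\ 2.3, 3.1, 3.2]{FJ} and \cite[Thm.\ 3.1]{AGJ}. The local assertions hold for any non-zero Shalika functional on an irreducible representation; they are collected in this form in \cite[Sect.\ 2.4]{JST}.

\subsection{}\label{sect:measures}
Put $\tilde S^H_{K_f}=H(F)\backslash H(\A)/(K_\infty^\circ\cap H_\infty)^\circ(K_f\cap H(\A_f))$. This space has dimension $q_0$, and the natural map $\iota:\tilde S^H_{K_f}\to S^G_{K_f}$ is proper \cite[Lem.\ 2.7]{Ash}. We orient it by the invariant volume form dual to $Y_\infty=\bigwedge_{v\in S_\infty}Y$.

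Measures are normalized as in the main identity of \cite{GR}. For finite $v$ the group $\GL_n(\mathcal O_v)$ has volume one, and the same measure is used at all real places. The integral of a $Z(\A)$-invariant function over $\tilde S^H_{K_f}$ is $r(K_f)$ times its integral against $dh$, with $r(K_f)\in\Q^\times$. Finally, $ds$ is chosen so that Prop.\ \ref{prop:FJ}(3) holds without a constant.

\section{The non-vanishing theorem at a real place}\label{sect:real}

In this section $G$ and $H$ stand for the groups of real points, and $\mu$ is a weight as in Sect.\ \ref{sect:local}.

\subsection{Multiplicity one}
For characters of $\R^\times$ we write $\beta\equiv\beta'$ if $\beta(t)/\beta'(t)=t^N$ for some $N\in\Z$. Note that $|\cdot|\equiv\sgn\not\equiv1$.

\begin{prop}\label{prop:one}
Let $\alpha(h)=\alpha_+(\det h_1)\alpha_-(\det h_2)$ be a character of $H$ with $\alpha_+\not\equiv\sgn\cdot\,\alpha_-$. Then $\dim\Hom_H(\pi_\mu,\alpha)\leq1$, and this space is zero unless $\alpha_+(t)\alpha_-(t)=t^\w$.
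\end{prop}

\begin{proof}
Put $\eta=\alpha_+\alpha_-$. In view of the central character, we may assume that $|\eta(t)|=|t|^\w$.

\smallskip
\emph{Step 1: The choice of a principal series.}
Let $\beta_{2j-1}$ be either of the two characters $|t|^{(\w+1-k_j)/2}\sgn(t)^a$, $a\in\{0,1\}$, and put $\beta_{2j}=t^\w/\beta_{2j-1}$. Then $\beta_{2j-1}/\beta_{2j}=t^{1-k_j}\sgn(t)$. Hence, for both choices, $D_j$ is a quotient of the principal series attached to $(\beta_{2j-1},\beta_{2j})$; cf.\ \cite[Thm.\ 5.11]{JL}. So $\pi_\mu$ is a quotient of $I=\Ind_B^G[\beta]$, $\beta=\beta_1\otimes\cdots\otimes\beta_{2n}$, and it suffices to prove the assertions for $I$.

For an odd index $p$ consider the condition
\begin{equation}\label{eq:signs}
\beta_p|\cdot|^{1/2}\not\equiv\alpha_+,\qquad\beta_p|\cdot|^{1/2}\not\equiv\alpha_-,\qquad\beta_p\beta_{p'}\not\equiv\eta\ \text{ for all odd }p'>p.
\end{equation}
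The hypothesis on $\alpha$ allows us to choose the sign in $\beta_1$ so that the first two parts hold for $p=1$. We then choose the other signs so that the third part holds for $p=1$.

If $\eta=t^\w$, then \eqref{eq:signs} holds for every odd $p$. Indeed, $\beta_1^2\equiv\sgn$, and each $\beta_p$ with $p$ odd is $\equiv\beta_1$ or $\equiv\sgn\cdot\,\beta_1$. Our choice excludes the second possibility, so all these $\beta_p$ are $\equiv\beta_1$.

\smallskip
\emph{Step 2: Bruhat's estimate.}
The double cosets $BxH$ correspond to the $B$-conjugacy classes of the involutions $J_x=xJx^{-1}$. We may choose $x$ so that, for some involution $\tau$ of $\{1,\dots,2n\}$,
$$J_xb_a=b_{\tau a}\ \text{ if }\tau a\neq a,\qquad J_xb_a=s_ab_a,\ \ s_a=\pm1,\ \text{ if }\tau a=a.$$
To see this, let $(V_a)$ be the flag fixed by $B$, and let $\tau a$ be the least $c$ with $V_a\cap J_xV_c\not\subset V_{a-1}$. Thus $\tau$ is the relative position of two flags which $J_x$ interchanges, and so it is an involution. For $a\leq\tau a$ take a new $b_a$ in $V_a\cap J_xV_{\tau a}$ outside $V_{a-1}$. If $a=\tau a$ it can be taken to be an eigenvector, and otherwise we put $b_{\tau a}=J_xb_a$. This change of basis lies in $B$. In particular, there are finitely many double cosets. Note that $\sum s_a=\tr J=0$.

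Let $B_x=B\cap xHx^{-1}$ and $\alpha_x(b)=\alpha(x^{-1}bx)$. Let $N_x$ be the complexified dual of $\g/(\mathfrak b+{\rm Ad}(x)\mathfrak h)$, that is, the conormal space of the orbit. Filtering distributions by support and by transverse order gives Bruhat's estimate (\cite{Br}, \cite[Sect.\ 3]{KV}):
\begin{equation}\label{eq:bruhat}
\dim\Hom_H(I,\alpha)\ \leq\ \sum_{x\in B\backslash G/H}\ \sum_{r\geq0}\dim\Hom_{B_x}\big(\beta\delta_B^{1/2}\otimes{\rm Sym}^rN_x,\ \alpha_x\delta_{B_x}\big).
\end{equation}

We restrict to the torus $T_x\subset B_x$ of the maps $b_a\mapsto t_ab_a$ with $t_a=t_{\tau a}$. Write $(a,c)$ for the root $t_a/t_c$, and put
$$R=\{(a,c):\ a<c,\ \tau a<\tau c\}.$$
Conjugation by $J_x$ preserves the sum of the root spaces for $R$. Its $(+1)$-eigenspace there is the Lie algebra of the unipotent radical of $B_x$, and the trace form identifies its $(-1)$-eigenspace with $N_x$. So the weights of $T_x$ on $N_x$ are restrictions of roots in $R$.

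Next we compute $\delta_B^{1/2}\delta_{B_x}^{-1}$ on $T_x$. The positive roots outside $R$ contribute nothing, because $(a,c)\mapsto(\tau c,\tau a)$ permutes them and inverts their restrictions. A pair of distinct roots $(a,c),(\tau a,\tau c)$ in $R$ contributes $|t_a/t_c|$ to both $\delta_B^{1/2}$ and $\delta_{B_x}$. If $a<c$ are both fixed by $\tau$, then $(a,c)$ occurs in $B_x$ exactly when $s_a=s_c$. Consequently, if the term $(x,r)$ of \eqref{eq:bruhat} is non-zero, then there are $\gamma_1,\dots,\gamma_r\in R$ such that
\begin{equation}\label{eq:torus}
\beta\cdot\gamma_1\cdots\gamma_r\cdot\prod_{\substack{a<c\\ \tau a=a,\ \tau c=c}}|t_a/t_c|^{-s_as_c/2}\ =\ \alpha_x\qquad\text{on }T_x.
\end{equation}

\emph{Step 3: Only one term survives.}
Assume \eqref{eq:torus}. We show by induction on odd $p$ that $\tau p=p+1$ and that no $\gamma_l$ involves the index $p$ or $p+1$. The step $p=1$ will also give $\eta=t^\w$, so that \eqref{eq:signs} is available at each step.

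Put $p'=\tau p$, so $p'\geq p$ by induction. Evaluate \eqref{eq:torus} at the element with $t_p=t_{p'}=t$ and all other entries $1$. If $\gamma_l=(a,c)$, then $p\leq a<c$ and $p\leq\tau a<\tau c$, whence $c\notin\{p,p'\}$. So $\gamma_1\cdots\gamma_r$ takes the value $t^N$, where $N\geq0$ is the number of those $\gamma_l$ which involve $p$ or $p'$.

Suppose that $p'=p$. Then $p$ is the smallest fixed point of $\tau$, and $\sum_{c>p}s_ps_c=-1$. We get $\beta_p(t)\,t^N|t|^{1/2}=\alpha_\pm(t)$, contrary to \eqref{eq:signs}. Hence $p'>p$, and
$$\beta_p(t)\beta_{p'}(t)\,t^N=\eta(t).$$
By \eqref{eq:signs}, $p'$ is even. Write $p=2i-1$ and $p'=2j$, with $j\geq i$. Taking absolute values gives
$$\tfrac12(k_j-k_i)+N=0.$$
Since the weights increase, $j=i$ and $N=0$, and then $\eta=\beta_p\beta_{p+1}=t^\w$. This completes the induction.

Thus $\tau=(1\,2)(3\,4)\cdots$ and $r=0$. This is a single term of \eqref{eq:bruhat}, and it is at most one.
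\end{proof}

\begin{cor}\label{cor:shalika}
If $\pi_\mu$ has a non-zero $(\eta,\psi)$-Shalika functional, then $\eta(t)=t^\w$, and the functional is unique up to a scalar.
\end{cor}

\begin{proof}
Since $\eta^n=t^{n\w}$, the character $\eta$ is real valued. Fix $s\notin\R$. Then $\alpha_+=|\cdot|^{1/2-s}$ and $\alpha_-=\eta|\cdot|^{s-1/2}$ satisfy the hypothesis of Prop.\ \ref{prop:one}. By Prop.\ \ref{prop:FJ}(1), the linear map $\ell\mapsto\zeta_v^\circ(s,\cdot,1)$ from Shalika functionals to $\Hom_H(\pi_\mu,\alpha)$ is injective.
\end{proof}

\subsection{Two finite-dimensional computations}
Let $m$ satisfy \eqref{eq:crit}, and put $\theta_m(h)=\det(h_1)^{-m}\det(h_2)^{\w+m}$. Let $z_j=e_j-\ii e'_j$ and $\bar z_j=e_j+\ii e'_j$. The torus $\SO(2)^n$ in the Levi factor of $P$ acts on $z_j$ by a character $\varepsilon_j$ and on $\bar z_j$ by $\varepsilon_j^{-1}$, while $J$ interchanges $z_j$ and $\bar z_j$. Let $g_0\in\GL_{2n}(\C)$ carry $z_n,\dots,z_1,\bar z_1,\dots,\bar z_n$, in this order, to the standard basis. Then $J_0=g_0Jg_0^{-1}$ is the antidiagonal permutation matrix.

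\begin{lem}\label{lem:branch}
The vectors of $E_\mu$ on which $H$ acts by $\theta_m$ form a line. It is spanned by a rational vector $\T_m$ such that $\ii^{-nm}\T_m(g_0)$ is non-zero and independent of $m$.
\end{lem}

\begin{proof}
Let $\Delta_+(g)$ and $\Delta_-(g)$ be the upper left and the upper right $n\times n$ minor of $g$. For $i<n$, let $\Delta_i(g)$ be the upper right $i\times i$ minor of $gJg^{-1}$. Left translation by a lower triangular matrix with diagonal $(t_a)$ multiplies $\Delta_\pm$ by $t_1\cdots t_n$, and $\Delta_i$ by $t_1\cdots t_i/(t_{2n+1-i}\cdots t_{2n})$. Right translation by $h\in H$ multiplies $\Delta_+$, $\Delta_-$, $\Delta_i$ by $\det h_1$, $\det h_2$, $1$. By \eqref{eq:crit}, the function
$$\T_m={\det}^{\mu_{n+1}}\,\Delta_+^{-m-\mu_{n+1}}\,\Delta_-^{m+\mu_n}\prod_{i<n}\Delta_i^{\mu_i-\mu_{i+1}}$$
is regular. So it lies in $E_\mu$ and transforms by $\theta_m$. Its value at $g_0$ is as claimed, since $\Delta_i(g_0)=\pm1$, $\Delta_+(g_0)=\pm2^{-n}$ and $\Delta_-(g_0)=\ii^n\Delta_+(g_0)$.

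An upper triangular $X$ is the difference of $X+J_0XJ_0$, which commutes with $J_0$, and the lower triangular matrix $J_0XJ_0$. Hence the double coset of $g_0$ under the lower triangular group and $H(\C)$ is open, and a $\theta_m$-eigenvector is determined by its value at $g_0$.
\end{proof}

Consider the $\Orth(2n)$-module and the vector
$$W=\bigwedge\nolimits^{q_1}\p\otimes E_\mu\otimes{\det}^{n-1},\qquad y_m=Y\otimes\T_m\in W.$$

\begin{lem}\label{lem:weight}
The group $K_H=\Orth(n)\times\Orth(n)$ acts on $y_m$ by $\theta_m$. There is a functional $y^*\in\Hom_{\SO(2)^n}(W,\prod_j\varepsilon_j^{k_j})$ with $y^*(y_m)=\ii^{nm}$ for all $m$ satisfying \eqref{eq:crit}.
\end{lem}

\begin{proof}
We have $\p={\rm Sym}^2(\C^{2n})/\C\sum_jz_j\bar z_j$, and $\p_H$ is the subspace fixed by $J$. As $\p_H\oplus\C\cong{\rm Sym}^2(\C^n)\oplus{\rm Sym}^2(\C^n)$, the group $K_H$ acts on $Y$ by $\det^{n+1}$. This gives the first assertion.

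The monomials in the $z_j$ and $\bar z_j$ of degree two, other than $z_n\bar z_n$, form a basis of $\p$. A basis of $\p_H$ is
$$z_iz_j+\bar z_i\bar z_j\ \ (i\leq j),\qquad\bar z_iz_j+z_i\bar z_j\ \ (i<j),\qquad z_j\bar z_j\ \ (j<n).$$
No monomial appears twice in this list. So the wedge product of the first terms occurs in $Y$ with a non-zero coefficient, and its weight is $\prod_j\varepsilon_j^{2j}$. Evaluation at $g_0$ is a functional on $E_\mu$ which transforms under $\SO(2)^n$ by $\prod_j\varepsilon_j^{\mu_{n+1-j}-\mu_{n+j}}$. By Lem.\ \ref{lem:branch}, a suitable multiple of the product of that coefficient and this functional is the required $y^*$.
\end{proof}

\subsection{The non-vanishing of $c(\pi_\mu,m)$}\label{sect:nonvanishing}
Suppose that $\pi_\mu$ has a Shalika model $\Sh(\pi_\mu)$. Put $\epsilon_0=(-1)^{n-1}$. The $\epsilon_0$-eigenspace of \eqref{eq:cochains} is the line $\Hom_{\Orth(2n)}(W,\Sh(\pi_\mu))$, and we fix a generator $[\pi_\mu]^{\epsilon_0}$. By Cor.\ \ref{cor:shalika} and $\pi_\mu\cong\pi_\mu\otimes\sgn$, multiplication by the function $\sgn\circ\det$ preserves $\Sh(\pi_\mu)$. The other eigenspace is therefore generated by
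\begin{equation}\label{eq:generators}
[\pi_\mu]^{-\epsilon_0}:=(\sgn\circ\det)\cdot[\pi_\mu]^{\epsilon_0}.
\end{equation}
For $m$ satisfying \eqref{eq:crit}, the number $L(\frac12+m,\pi_\mu)$ is finite and non-zero. So $\zeta_m:=\zeta_v(\frac12+m,\cdot,\sgn^m)$ is a non-zero element of $\Hom_H(\pi_\mu,\theta_m)$, by Prop.\ \ref{prop:FJ}(1). Define
$$c(\pi_\mu,m)=\zeta_m\big([\pi_\mu]^{\epsilon_0}(y_m)\big).$$

\begin{thm}\label{thm:nonzero}
For every $m$ satisfying \eqref{eq:crit}, $c(\pi_\mu,m)\neq0$.
\end{thm}

\begin{proof}
Realize $D_j$ in its Kirillov model, and let $\lambda_{j,m}(u)=\int_{\R^\times}u(t)t^m\,d^\times t$ be Hecke's functional. It is the case $n=1$ of $\zeta_m$, and it is defined because $m+a_j\geq1$. The vector $u_j$ of weight $\varepsilon_j^{k_j}$ is the function equal to $t^{a_j}e^{-2\pi t}$ for $t>0$ and to zero for $t<0$; cf.\ \cite[Sect.\ 5]{JL}. With $\lambda_m=\bigotimes_j\lambda_{j,m}$ and $u=\bigotimes_ju_j$, formula \eqref{eq:gamma} gives
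$$\lambda_m(u)=2^{-n}L(\tfrac12+m,\pi_\mu).$$

The group $P\cap H$ is the upper triangular Borel subgroup of $H$, and its unipotent radical lies in that of $P$. On $\diag(t_1,\dots,t_n,t'_1,\dots,t'_n)$, both $\delta_P^{1/2}$ and $\delta_{P\cap H}$ take the value $\prod_{i<j}|t_it'_i/t_jt'_j|$, and $\lambda_m$ transforms by $\theta_m$. So for $f$ in the induced model of $\pi_\mu$, the function $h\mapsto\theta_m(h)^{-1}\lambda_m(f(h))$ is a density on $(P\cap H)\backslash H$. Its integral
$$\Lambda_m(f)=\int_{K_H}\theta_m(\kappa)^{-1}\lambda_m(f(\kappa))\,d\kappa,\qquad{\rm vol}(K_H)=1,$$
therefore defines an element of $\Hom_H(\pi_\mu,\theta_m)$. This is the functional of \cite{CJLT}.

Now we write down a cocycle. Let $A\subset K_H$ be the group of the $2^n$ sign changes of $e_1,\dots,e_n$, so that $P\cap\Orth(2n)=\Orth(2)^n=A\ltimes\SO(2)^n$. The map $y\mapsto y^*(y)u$ commutes with $\SO(2)^n$, and hence
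$$\phi_0(y)=\sum_{a\in A}y^*(ay)\,a^{-1}u$$
commutes with $\Orth(2)^n$. By Frobenius reciprocity, there is $\phi\in\Hom_{\Orth(2n)}(W,\pi_\mu)$ with $\phi(y)(\kappa)=\phi_0(\kappa y)$ for $\kappa\in\Orth(2n)$. Since $K_H$ acts on $y_m$ by $\theta_m$, the integrand of $\Lambda_m(\phi(y_m))$ is constant, and the $2^n$ terms of $\lambda_m(\phi_0(y_m))$ are equal. Thus
\begin{equation}\label{eq:value}
\Lambda_m(\phi(y_m))=\lambda_m(\phi_0(y_m))=2^n\,y^*(y_m)\,\lambda_m(u)=\ii^{nm}L(\tfrac12+m,\pi_\mu)\neq0.
\end{equation}
Identify the induced model with $\Sh(\pi_\mu)$. Then $[\pi_\mu]^{\epsilon_0}$ is a non-zero multiple of $\phi$, and $\zeta_m$ is a non-zero multiple of $\Lambda_m$ by Prop.\ \ref{prop:one}. The theorem follows.
\end{proof}

\section{Conjugation of Shalika models and the periods}\label{sect:rational}

From now on $\Pi$ is as in Sect.\ \ref{sect:clozel} and has an $(\eta,\psi)$-Shalika model. By Cor.\ \ref{cor:shalika}, $\eta_v(t)=t^\w$ at every real place. So $\eta=\tilde\eta|\cdot|^\w$ with $\tilde\eta$ of finite order. We put ${}^\sigma\!\eta={}^\sigma\!\tilde\eta\,|\cdot|^\w$, which has the same real components as $\eta$, and $\Q(\eta)=\Q(\tilde\eta)$. Composita are denoted by $\Q(\Pi,\eta)$ and $\Q(\Pi,\eta,\chi)$. Since Shalika functionals are unique at all places, the functions $\xi_\varphi$ make up the tensor product $\Sh(\Pi_\infty)\otimes\Sh(\Pi_f)$ of the local models.

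\subsection{The conjugates of $\Pi$}
The following proposition and its proof are due to W.~T.~Gan \cite[Appendix]{GR}. It says nothing new when $\sigma$ fixes $\Q(\Pi,\eta)$.

\begin{prop}\label{prop:gan}
For every $\sigma\in\Aut(\C)$, the representation ${}^\sigma\Pi$ has a $({}^\sigma\!\eta,\psi)$-Shalika model.
\end{prop}

\begin{proof}
We use three results on a cuspidal representation $\Pi'$ of $G(\A)$ with central character $\eta'^n$, and on its partial $L$-functions $L^S(s,\Pi',\wedge^2\otimes\eta'^{-1})$ and $L^S(s,\Pi',{\rm Sym}^2\otimes\eta'^{-1})$.
\begin{enumerate}
\item[(a)] The first has a pole at $s=1$ if and only if $\Pi'$ has an $(\eta',\psi)$-Shalika model \cite{JS2}.
\item[(b)] One of the two has a pole at $s=1$ if and only if $\Pi'\cong\Pi'^{\sf v}\otimes\eta'$ \cite{JS1,Sha}.
\item[(c)] If the second has a pole at $s=1$, then $\Pi'$ is a transfer from a quasi-split ${\rm GSpin}_{2n}$ \cite{HS}, compatibly with the archimedean parameters \cite{AS}. So at a real place $v$, its parameter preserves a non-degenerate symmetric form up to $\eta'_v$.
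\end{enumerate}
By (a) and (b), $\Pi\cong\Pi^{\sf v}\otimes\eta$. Conjugating finite parts gives ${}^\sigma\Pi\cong{}^\sigma\Pi^{\sf v}\otimes{}^\sigma\!\eta$. At a real place, the parameter of ${}^\sigma\Pi$ is a sum of $n$ inequivalent irreducible two-dimensional representations, each of determinant $t^\w={}^\sigma\!\eta_v$. By Schur's lemma, a bilinear form which it preserves up to ${}^\sigma\!\eta_v$ is a combination of the determinant forms on the summands, and so is alternating. By (c), the symmetric square $L$-function of ${}^\sigma\Pi$ has no pole. Now apply (b) and (a).
\end{proof}

\subsection{The finite zeta integrals}
For $\xi\in\Sh(\Pi_f)$ put, as in \cite{GR},
$${}^\sigma\xi(g)=\sigma\big(\xi(\diag(t_\sigma^{-1}1_n,1_n)\,g)\big).$$
This function transforms on the left by ${}^\sigma\!\eta\otimes\psi$. The map $\xi\mapsto{}^\sigma\xi$ is $\sigma$-linear and injective, and it commutes with right translation. By uniqueness, its image is $\Sh({}^\sigma\Pi_f)$. For $m\in\Z$ and $\chi$ of finite order, define a functional on $\Sh(\Pi_f)$ by
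$$Q_{m,\chi}(\otimes_v\xi_v)=\G(\chi_f)^n\prod_{v\notin S_\infty}\zeta_v^\circ(\tfrac12+m,\xi_v,\chi_v).$$
It is well defined and non-zero by Prop.\ \ref{prop:FJ}.

\begin{lem}\label{lem:finite}
For all $\xi\in\Sh(\Pi_f)$ and $\sigma\in\Aut(\C)$, we have $\sigma(Q_{m,\chi}(\xi))=Q_{m,{}^\sigma\!\chi}({}^\sigma\xi)$.
\end{lem}

\begin{proof}
Expand $\zeta_v(\frac12+s,\xi_v,\chi_v)=\sum_kc_k(\xi_v,\chi_v)q_v^{-ks}$, where
$$c_k(\xi_v,\chi_v)=\int_{|\det g|=q_v^{-k}}\xi_v(\diag(g,1))\chi_v(\det g)\,dg.$$
Right translation by $\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ multiplies $\xi_v(\diag(g,1))$ by $\psi_v(\tr gX)$, and it fixes $\xi_v$ for small $X$. So the integrand vanishes for $g$ outside a lattice in ${\rm M}_n(F_v)$. Hence $c_k=0$ for $k\ll0$, and each $c_k$ is a finite rational combination of values of the integrand. The substitution $g\mapsto t_\sigma g$ now gives
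$$c_k({}^\sigma\xi_v,{}^\sigma\!\chi_v)=\sigma\big(\chi_v(t_\sigma)^n\,c_k(\xi_v,\chi_v)\big).$$
By \cite[Lem.\ 4.6]{Cl}, applying $\sigma$ to the coefficients of the polynomial $L(\frac12+s,\Pi_v\otimes\chi_v)^{-1}$ in $q_v^{-s}$ yields $L(\frac12+s,{}^\sigma\Pi_v\otimes{}^\sigma\!\chi_v)^{-1}$. Therefore the coefficients of the Laurent polynomial $\zeta^\circ_v(\frac12+s,\xi_v,\chi_v)$ obey the same rule as the $c_k$, and so does its value at $s=m$. Take the product over $v$ and use \eqref{eq:gauss}.
\end{proof}

\subsection{The periods}
For $\epsilon\in\{\pm1\}^d$ put $[\Pi_\infty]^\epsilon=\bigotimes_v[\pi_{\mu_v}]^{\epsilon_v}$, and likewise for the conjugates of $\Pi$. Together with \eqref{eq:generators}, this makes the generators compatible with conjugation and with twisting, as is required in \cite[Sect.\ 4.1, 5.1]{GR}. For a critical point $\frac12+m$, Thm.\ \ref{thm:nonzero} allows us to set
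$$\omega(\Pi_\infty,m)=\prod_{v\in S_\infty}c(\pi_{\mu_v},m)^{-1}.$$
This is the archimedean period of \cite[Sect.\ 6.6]{GR}, formed with the rational functionals $\T_m$ on the $E_{\mu_v}^{\sf v}$. It is the same for $\Pi$ and ${}^\sigma\Pi$, since $\sigma$ only permutes the factors.

Multiplying by $[\Pi_\infty]^\epsilon$ and inverting $\varphi\mapsto\xi_\varphi$ gives an isomorphism of $G(\A_f)$-modules
$$\Theta^\epsilon_\Pi:\Sh(\Pi_f)\to H(\Pi)^\epsilon.$$
The periods of \cite{GR} are defined by the following property. We include a proof that they exist.

\begin{defprop}\label{defprop}
There are non-zero numbers $\omega^\epsilon({}^\sigma\Pi_f)$, depending only on $\epsilon$ and the pair $({}^\sigma\Pi,{}^\sigma\!\eta)$, such that
\begin{equation}\label{eq:periods}
\sigma\left(\frac{\Theta^\epsilon_\Pi(\xi)}{\omega^\epsilon(\Pi_f)}\right)=\frac{\Theta^\epsilon_{{}^\sigma\Pi}({}^\sigma\xi)}{\omega^\epsilon({}^\sigma\Pi_f)}\qquad\text{for all }\xi\in\Sh(\Pi_f),\ \sigma\in\Aut(\C).
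\end{equation}
Any such numbers are called periods.
\end{defprop}

\begin{proof}
By Schur's lemma, $\sigma(\Theta^\epsilon_\Pi(\xi))=a_\sigma\Theta^\epsilon_{{}^\sigma\Pi}({}^\sigma\xi)$ with $a_\sigma\in\C^\times$ independent of $\xi$. Let $Q=Q_{0,1}$. By Sect.\ \ref{sect:clozel}, there is a class $x=\Theta^\epsilon_\Pi(\xi_0)$ which is fixed by $\Aut(\C/\Q(\Pi))$ and has $Q(\xi_0)\neq0$. Define
$$\omega^\epsilon({}^\sigma\Pi_f)^{-1}:=Q\big((\Theta^\epsilon_{{}^\sigma\Pi})^{-1}(\sigma x)\big)=a_\sigma\,Q({}^\sigma\xi_0)=a_\sigma\,\sigma(Q(\xi_0)),$$
where the last equality is Lem.\ \ref{lem:finite}. The defining expression depends only on the restriction of $\sigma$ to $\Q(\Pi,\eta)$. The last expression shows that it is non-zero and that $a_\sigma=\sigma(\omega^\epsilon(\Pi_f))/\omega^\epsilon({}^\sigma\Pi_f)$. This is \eqref{eq:periods}.
\end{proof}

\section{The main identity}\label{sect:identity}

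\subsection{The modular symbol}
Fix a critical point $\frac12+m$ and a Hecke character $\chi$ of finite order. Put $\nu=\nu_{1/2+m}$, and let $\T_\infty\in E_\mu$ be the tensor product of the vectors $\T_m\in E_{\mu_v}$. Let $K_f$ be so small that $\nu$ is trivial on $K_f\cap H(\A_f)$. The function
$$[\nu](h):=\nu(h)\,h_\infty\T_\infty=\prod_{v\in S_\infty}(\chi_v\sgn^m)(\det h_v)\cdot\nu(h_f)\,\T_\infty$$
on $H(\A)$ is $H(F)$-equivariant by the first expression, and locally constant by the second. So it is a global section of $\iota^*\mathcal E_\mu$ on $\tilde S^H_{K_f}$. Define
$$\M_{m,\chi,\eta}(x)=r(K_f)^{-1}\int_{\tilde S^H_{K_f}}\langle\iota^*x,[\nu]\rangle,\qquad x\in H^{q_0}_c(S^G_{K_f},\mathcal E_\mu^{\sf v}).$$
The vectors $\T_m$ are rational, and so are absolute values of finite id\`eles. Hence the second expression shows that $\sigma$ carries $[\nu]$ to the section attached to $({}^\sigma\!\mu,m,{}^\sigma\!\chi,{}^\sigma\!\eta)$. Pull-back, cup product and evaluation on the fundamental class commute with $\sigma$. Therefore
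\begin{equation}\label{eq:symbol}
\sigma(\M_{m,\chi,\eta}(x))=\M_{m,{}^\sigma\!\chi,{}^\sigma\!\eta}(\sigma x).
\end{equation}

\subsection{Its value on a cuspidal class}

\begin{prop}[Main identity]\label{prop:identity}
Let $\epsilon=(-1)^{n+m-1}\epsilon_\chi$. For every $\xi\in\Sh(\Pi_f)^{K_f}$,
$$\M_{m,\chi,\eta}\left(\frac{\Theta^\epsilon_\Pi(\xi)}{\omega^\epsilon(\Pi_f)}\right)=\frac{L(\tfrac12+m,\Pi_f\otimes\chi_f)}{\omega^\epsilon(\Pi_f)\,\G(\chi_f)^n\,\omega(\Pi_\infty,m)}\cdot Q_{m,\chi}(\xi).$$
\end{prop}

\begin{proof}
For $X\in\bigwedge^{q_0}(\p^d)$ and $e\in E_\mu$, let $\Phi(X\otimes e)\in\Pi$ be the cusp form with Shalika function $[\Pi_\infty]^\epsilon(X\otimes e)\otimes\xi$. The class $\Theta_\Pi^\epsilon(\xi)$ is represented by the rapidly decreasing $E_\mu^{\sf v}$-valued form whose value at $g$, on $X$ and $e$, is $\Phi(X\otimes g_\infty^{-1}e)(g)$. Pairing this form with $[\nu]$ gives $\varphi\nu$ times the volume form, where $\varphi=\Phi(Y_\infty\otimes\T_\infty)$. By Sect.\ \ref{sect:measures}, Prop.\ \ref{prop:FJ} and analytic continuation,
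\begin{align*}
\M_{m,\chi,\eta}(\Theta_\Pi^\epsilon(\xi))&=\int_{Z(\A)H(F)\backslash H(\A)}\varphi(h)\nu(h)\,dh\\
&=\prod_{v\in S_\infty}\zeta_v\big(\tfrac12+m,[\pi_{\mu_v}]^{\epsilon_v}(y_m),\chi_v\big)\cdot L(\tfrac12+m,\Pi_f\otimes\chi_f)\,\frac{Q_{m,\chi}(\xi)}{\G(\chi_f)^n}.
\end{align*}
By \eqref{eq:generators} and the choice of $\epsilon$, we have $[\pi_{\mu_v}]^{\epsilon_v}=((\chi_v\sgn^m)\circ\det)\cdot[\pi_{\mu_v}]^{\epsilon_0}$. As $\chi_v^2=1$, the factor at a real place $v$ is $c(\pi_{\mu_v},m)$.
\end{proof}

\section{Algebraicity of the critical values}

\subsection{}
We can now prove the theorem of Grobner and Raghuram.

\begin{thm}\label{thm:main}
Let $F$ be totally real and $n\geq1$. Let $\Pi$ be a cohomological cuspidal automorphic representation of $\GL_{2n}(\A)$ with an $(\eta,\psi)$-Shalika model, and choose any periods as in Def./Prop.\ \ref{defprop}. Let $\chi$ be a Hecke character of finite order, let $\frac12+m$ be a critical point of $L(s,\Pi\otimes\chi)$, and put $\epsilon=(-1)^{n+m-1}\epsilon_\chi$.
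\begin{enumerate}
\item For all $\sigma\in\Aut(\C)$,
$$\sigma\left(\frac{L(\tfrac12+m,\Pi_f\otimes\chi_f)}{\omega^\epsilon(\Pi_f)\,\G(\chi_f)^n\,\omega(\Pi_\infty,m)}\right)=\frac{L(\tfrac12+m,{}^\sigma\Pi_f\otimes{}^\sigma\!\chi_f)}{\omega^\epsilon({}^\sigma\Pi_f)\,\G({}^\sigma\!\chi_f)^n\,\omega(\Pi_\infty,m)}.$$
\item The value $L(\tfrac12+m,\Pi_f\otimes\chi_f)$ lies in $\Q(\Pi,\eta,\chi)\cdot\omega^\epsilon(\Pi_f)\,\G(\chi_f)^n\,\omega(\Pi_\infty,m)$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\xi$ with $Q_{m,\chi}(\xi)=1$, and a sufficiently small $K_f$ which fixes it. Then $K_f$ fixes ${}^\sigma\xi$, and $Q_{m,{}^\sigma\!\chi}({}^\sigma\xi)=1$ by Lem.\ \ref{lem:finite}. The critical points, the sign $\epsilon$ and the number $\omega(\Pi_\infty,m)$ do not change under conjugation. So by Prop.\ \ref{prop:identity}, the two quotients in (1) are
$$\M_{m,\chi,\eta}\left(\frac{\Theta^\epsilon_\Pi(\xi)}{\omega^\epsilon(\Pi_f)}\right)\qquad\text{and}\qquad\M_{m,{}^\sigma\!\chi,{}^\sigma\!\eta}\left(\frac{\Theta^\epsilon_{{}^\sigma\Pi}({}^\sigma\xi)}{\omega^\epsilon({}^\sigma\Pi_f)}\right).$$
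By \eqref{eq:symbol} and \eqref{eq:periods}, $\sigma$ carries the first to the second. This proves (1). In particular, the first quotient is fixed by $\Aut(\C/\Q(\Pi,\eta,\chi))$, which proves (2).
\end{proof}

\section{Complementa}

\subsection{The dependence on the critical point}
Formula \eqref{eq:value} contains more than Thm.\ \ref{thm:main} requires. With one more identity, it gives the archimedean period relation of Jiang--Sun--Tian \cite{JST} at a real place.

\begin{prop}
In the situation of Sect.\ \ref{sect:nonvanishing}, there is a constant $C\neq0$ such that $c(\pi_\mu,m)=C\,\ii^{nm}L(\frac12+m,\pi_\mu)$ for all $m$ satisfying \eqref{eq:crit}. Consequently, the class of $(2\pi\ii)^{-dnm}\omega(\Pi_\infty,m)$ in $\C^\times/\Q^\times$ does not depend on the critical point.
\end{prop}

\begin{proof}
The cocycle $\phi$ does not depend on $m$. By \eqref{eq:value}, it is enough to show that the ratio $\zeta_m/\Lambda_m$ does not either. Suppose that $m$ and $m+1$ satisfy \eqref{eq:crit}. Let $X_{ij}$ be the matrix unit which sends $e'_j$ to $e_i$. These matrices commute, so $\partial=\det(X_{ij})$ is a well-defined element of the enveloping algebra. Applying $X_{ij}$ to a Shalika function multiplies its value at $\diag(g,1)$ by $-2\pi\ii\,g_{ji}$. Hence
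$$\zeta_m\circ\partial=(-2\pi\ii)^n\zeta_{m+1}.$$
The case $n=1$ of this identity gives $\lambda_m\circ X_{11}\cdots X_{nn}=(-2\pi\ii)^n\lambda_{m+1}$.

Every term of $\partial$ other than $X_{11}\cdots X_{nn}$ has a factor $X_{ij}$ with $i<j$, which lies in the Lie algebra of the unipotent radical of $P$. So $(\partial f)(1)=X_{11}\cdots X_{nn}\cdot f(1)$ for $f$ in the induced model. Moreover, ${\rm Ad}(h)\partial=\theta_m(h)\theta_{m+1}(h)^{-1}\partial$ for $h\in H$. Inserting these facts in the definition of $\Lambda_m$ gives
$$\Lambda_m\circ\partial=(-2\pi\ii)^n\Lambda_{m+1}.$$
So the ratios for $m$ and $m+1$ agree. The last assertion follows from \eqref{eq:gamma}.
\end{proof}

\end{document}
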